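# Two boundary measurements determine curved insulating cracks in dimensions three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give two explicit boundary currents whose voltages determine any finite disjoint collection of curved Lipschitz insulating discs in a homogeneous or real-analytic conductor of dimension $d\ge3$. If the body is simply connected, an arbitrarily small smooth boundary patch suffices. For cracks of arbitrary topology, with both insulating and conducting components, in any smooth anisotropic conductor, we show that one arbitrary nonzero current and one random current determine the crack with probability one. In both settings we give an exact reconstruction test that uses only the two measurements. The number two is optimal.

## 1. Introduction

### 1.1 Previous results

In the plane, Friedman and Vogelius [FV] proved that two boundary measurements are necessary and sufficient to determine a crack. Multiple cracks were treated in [BV, AV, KS].

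In three dimensions, Alessandrini and DiBenedetto [AD] proved two-measurement uniqueness for perfectly conducting cracks and for *planar* insulating cracks. Kubo had earlier used three measurements for planar cracks (see [A]). For curved insulating cracks, Eller [E] proved uniqueness from the full Neumann-to-Dirichlet map. Finding finitely many currents that determine a curved insulating crack is Problem 4.1 in Alessandrini's list [A]. Rondi [R1, R2] showed that one measurement determines the interior potential, and hence the part of a crack that affects this potential. The difficulty is to ensure that no part of the crack is missed.

Garde and Vogelius [GV] reconstruct general insulating and conducting cracks in every dimension from the full local Neumann-to-Dirichlet map. They list reconstruction of general cracks from finitely many measurements as an open problem. Recent results with one random current concern finite-dimensional classes of conductivities [ASS] or piecewise polynomial conductivities [H]. The classes of cracks below are infinite-dimensional.

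### 1.2 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge3$, be a bounded connected Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. The known conductivity $\gamma$ is a symmetric positive definite matrix function, smooth near $\overline\Omega$. Put
$$L=\nabla\cdot\gamma\nabla,\qquad \mathcal E(v,w)=\int_\Omega\gamma\nabla v\cdot\nabla w .$$
A *solution* means a solution of $Lv=0$. Currents belong to $L^2_\diamond(\Gamma)$, the mean-zero subspace of $L^2(\Gamma)$, and are extended by zero to $\partial\Omega$. A set is *negligible* if its Hausdorff measure $\mathcal H^{d-1}$ is zero.

A point of a compact set $K\subset\Omega$ is *regular* if, in some Cartesian coordinates, it lies in a *box*
$$B=\{|y'|<r,\ |y_d-\varphi(y')|<r\}\Subset\Omega,\qquad K\cap B=\{y_d=\varphi(y')\}\cap B,$$
with $\varphi$ Lipschitz. The two components of $B\setminus K$ are denoted by $B^\pm$. Write $K_{\rm reg}$ for the set of regular points and $K_{\rm sing}=K\setminus K_{\rm reg}$.

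**Definition.** A *crack* is a compact, possibly empty, set $K\subset\Omega$ such that $\Omega\setminus K$ is connected, $K_{\rm reg}$ is dense in $K$, and $\mathcal H^{d-2}(K_{\rm sing})<\infty$. It comes with a splitting into disjoint compact sets $K^i$ (insulating) and $K^c$ (perfectly conducting), where $K^c$ has finitely many components. The crack is *insulating* if $K^c=\emptyset$. It is *handle-free* if $H_1(\mathbb R^d\setminus K;\mathbb Z_2)=0$.

This includes the closures of the cracks in [GV], and it allows branching. By Alexander duality, every finite disjoint union of Lipschitz $(d-1)$-discs is handle-free.

Let $H_K$ consist of the functions $v\in H^1_{\rm loc}(\Omega\setminus K^i)$ with $\nabla v\in L^2$ whose trace is constant on the regular part of each component of $K^c$. Such functions are in $H^1$ near $\partial\Omega$ and on half-boxes. The space $H_K/\mathbb R$ is a Hilbert space with inner product $\mathcal E$. The potential $u_f^K\in H_K$ is defined by
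$$\mathcal E(u^K_f,v)=\langle f,v\rangle_{L^2(\Gamma)}\quad(v\in H_K),\qquad \int_\Gamma u_f^K=0 .$$
The measured voltage is $\Lambda_Kf=u^K_f|_\Gamma$.

For a pair of solutions $v=(v_1,v_2)$ on an open set, let $X_j=\gamma\nabla v_j$. Define

- $Z(v)$: the set where $X_1,X_2$ and their iterated Lie brackets fail to span $\mathbb R^d$;
- $Z^*(v)$: the union of $Z(v)$ and the set where $X_1,X_2$ are linearly dependent.

### 1.3 Two explicit currents

Suppose that $\Gamma$ is $C^\infty$. Choose a mean-zero $f_1\in C_c^\infty(\Gamma)$, and put $\Gamma_+=\{f_1>0\}$ and $\Gamma_*=\{f_1\ne0\}$. We require that
$$\Gamma_+\text{ is nonempty and connected},\qquad H_1(\Gamma_*;\mathbb Z_2)\to H_1(\overline\Omega;\mathbb Z_2)\text{ is onto}.\tag{1}$$

If $\Omega$ is simply connected, the second condition is automatic and any patch $\Gamma$ can be used. Condition (1) can also be met on every smooth domain with $\Gamma=\partial\Omega$, because $H_1(\partial\Omega)\to H_1(\overline\Omega)$ is onto by Mayer–Vietoris. If $\partial\Omega$ is connected, take $f_1$ negative in a small disc and positive outside its closure. Otherwise take $f_1$ positive on one boundary component and negative on the others.

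Fix $s>0$ and let $\lambda_k=2^{2^k}$. Let $\xi_k$ run periodically through $\Xi=\{e_i+e_j:1\le i\le j\le d\}$. Set
$$W(x)=\sum_{k\ge1}\lambda_k^{-s}\cos(\lambda_k\xi_k\cdot x),\qquad f_2=f_1W+f_0,\tag{2}$$
where $f_0\in C_c^\infty(\Gamma)$ is any function that gives $f_2$ mean zero. Then $f_2\in C^m$ for every $m<s$. Neither current depends on $\gamma$ or on the crack.

**Theorem A.** *Let $\gamma$ be real analytic in $\Omega$, let $\Gamma$ be $C^\infty$, and let $f_1,f_2$ satisfy (1) and (2). Let $K,K'$ be insulating cracks with $\Lambda_Kf_j=\Lambda_{K'}f_j$ for $j=1,2$. Then $K'\subset K$ in each of the following cases:*

*(a) $K$ is handle-free;*

*(b) $K'_{\rm reg}$ is a connected real-analytic hypersurface;*

*(c) no nonempty open piece of $K'_{\rm reg}$ is real analytic.*

*In particular, the two measurements determine the crack within each of these three classes. Moreover, $Z(u^K_{f_1},u^K_{f_2})$ is negligible for every handle-free insulating crack $K$.*

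### 1.4 Arbitrary cracks

Let $\phi_k\in L^2_\diamond(\Gamma)$ have dense span and satisfy $\sum\|\phi_k\|<\infty$. Let $\omega_k$ be independent and uniformly distributed on $[-1,1]$.

**Theorem B.** *In the general setting of §1.2, let $f_1\ne0$ be any current and let $f_2=\sum_k\omega_k\phi_k$. For every crack $K$, the following hold with probability one:*

*(a) $Z^*(u^K_{f_1},u^K_{f_2})$ is negligible;*

*(b) every crack $K'$ with $\Lambda_{K'}f_j=\Lambda_Kf_j$ for $j=1,2$ equals $K$ and has the same insulating and conducting parts.*

The exceptional null event may depend on $K$. It does not depend on $K'$.

### 1.5 Reconstruction

A *test set* is the closure $C\subset\Omega$ of a smoothly bounded open set, with $\Omega\setminus C$ connected. From the measurements, form $h_j=\Lambda_Kf_j-\Lambda_\emptyset f_j$. The first test is an energy comparison: there is $A<\infty$ such that
$$\langle h_j,\phi\rangle^2\le A\int_C\gamma\nabla u^\emptyset_\phi\cdot\nabla u^\emptyset_\phi\qquad\text{for all }\phi\in L^2_\diamond(\Gamma),\ j=1,2.\tag{3}$$
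The right side involves only the known crack-free body.

If (3) holds, the Riesz theorem gives a unique $F_j$ in the $L^2(C)^d$-closure of $\{\nabla u_\phi^\emptyset|_C\}$ such that $\langle h_j,\phi\rangle=\int_C\gamma F_j\cdot\nabla u^\emptyset_\phi$ for all $\phi$. Define $v_j^C\in H^1(\Omega)$, with mean zero on $\Gamma$, by
$$\mathcal E(v^C_j,w)=\langle f_j,w\rangle+\int_C\gamma F_j\cdot\nabla w\qquad(w\in H^1(\Omega)).\tag{4}$$
These functions are solutions in $\Omega\setminus C$. Call $C$ *accepted* if (3) holds and the subset $Z(v_1^C,v^C_2)$ of $\Omega\setminus C$ is negligible. When conducting components are allowed, use $Z^*$ in place of $Z$.

**Theorem C.** *For every handle-free insulating crack in the setting of Theorem A, and with probability one for each crack in the setting of Theorem B, all test sets satisfy*
$$K\subset\operatorname{int}C\ \Longrightarrow\ C\text{ is accepted}\ \Longrightarrow\ K\subset C.$$
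*Consequently $K=\bigcap\{C: C\text{ is accepted}\}$.*

### 1.6 Sharpness, scope and method

One current never suffices, as observed in [FV]. A small insulating disc tangent to $\gamma\nabla u_f^\emptyset$ does not change the potential.

Problem 4.1 of [A] concerns smooth orientable surfaces with one boundary curve. Theorem A solves it for discs. In arbitrary genus, Theorem A solves it for analytic and for nowhere analytic surfaces, and Theorem B solves it for all surfaces in the almost-sure sense. We do not prove that one deterministic pair works simultaneously for all smooth surfaces of positive genus. We make no claim about stability.

The obstruction to uniqueness is a *common stream surface*: a hypersurface tangent to both current fields. Such surfaces lie in $Z$. In the analytic case, the hypersurface part of $Z$ is a cycle modulo two, so it divides the body into two colours. Conservation of current forces both colours to reach $\Gamma_+$. But near $\Gamma_+$, a stream surface of the first current extends smoothly to the boundary, and the second current is too irregular to be tangent to it.

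## 2. Standard facts

**(S1) Unique continuation.** A solution on a connected open set vanishes if it vanishes on an open subset. It also vanishes if it is $H^1$ and has zero Cauchy data on an open Lipschitz piece of the boundary.

**(S2) Small sets.** A relatively closed negligible set does not disconnect a connected open set. It is removable for locally bounded divergence-free fields and for functions with gradient in $L^2$.

A compact set of finite $\mathcal H^{d-2}$ measure has zero capacity [EG, §4.7]. Thus there are smooth functions $0\le\zeta_n\le1$, vanishing near it, with $\zeta_n\to1$ a.e. and $\|\nabla\zeta_n\|_{L^2}\to0$.

**(S3) The $L^2$ Neumann problem** [JK, MT]. Let $D_r=\{|y'|<r,\ 0<y_d-\varphi(y')<r\}$ with $\varphi$ Lipschitz. Let $u\in H^1(D_r)$ be a solution with weak Neumann data $f\in L^2$ on the bottom face, whose outer normal is $\nu$. Then, locally in $y'$ and for small $\delta$,
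$$\sup_{0<t<\delta}|\nabla u(y',\varphi(y')+t)|\in L^2,\qquad (\gamma\nabla u)(y',\varphi(y')+t)\cdot\nu\to f\quad\text{a.e. as }t\downarrow0.$$
The cited theorems assume $L^2$ Neumann data on the whole boundary. They apply on $D_{r'}$ for almost every $r'<r$, by Fubini's theorem. Note that $L$ is a positive multiple of a Laplace–Beltrami operator, since $d\ge3$.

**(S4) Critical sets** [HHHN]. The critical set of a nonconstant solution on a connected open set has locally finite $\mathcal H^{d-2}$ measure.

## 3. The contact lemma

**Lemma 1.** *Let $C\subset\Omega$ be compact, with $U=\Omega\setminus C$ connected. Let $K'$ be a crack. Let $v_1,v_2$ be solutions in $U$, of class $H^1$ near $\partial\Omega$, with the same Cauchy data on $\Gamma$ as $u^{K'}_{f_1},u^{K'}_{f_2}$.*

*If $K'\not\subset C$, there is a box $B\subset U$ for $K'$ with $K'\cap B\subset Z^*(v)$. If $K'$ is insulating, then $K'\cap B\subset Z(v)$.*

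*Proof.* Let $G$ be the component of $U\setminus K'$ adjacent to a fixed point of $\Gamma$. By (S1), $v_j=u^{K'}_{f_j}$ in $G$.

The set $U\setminus K'_{\rm sing}$ is connected by (S2). It contains regular points of $K'$, since these are dense in $K'$. Hence $G$ has a boundary point in this set, and that point lies in $K'_{\rm reg}$. Take a box $B\Subset U$ around it. One half, say $B^+$, is contained in $G$.

Suppose first that $K'\cap B$ is insulating. For $\psi\in C_c^\infty(B)$, the function $\psi1_{B^+}$ belongs to $H_{K'}$. Testing with it gives
$$\nabla\cdot(1_{B^+}X_j)=0\quad\text{in }B.\tag{5}$$
Since $\nabla\cdot X_j=0$, we obtain $X_j\cdot\nabla1_{B^+}=0$ as distributions.

The smooth vector fields that annihilate a given distribution are closed under brackets and under linear combinations with smooth coefficients. Therefore $\nabla1_{B^+}=0$ near every point of $B\setminus Z(v)$. No point of $K'\cap B$ has this property, so $K'\cap B\subset Z(v)$.

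If $K'\cap B$ is conducting, both $v_j$ are constant on it. Their gradients are then parallel wherever the graph is differentiable, and hence everywhere on it by continuity. ∎

## 4. The flux lemma

The next lemma says that every region invariant under the current must reach the set where the boundary current is positive. It extends the classical observation that the potential is constant in a region enclosed by insulating surfaces (compare [FV, R1]).

**Lemma 2.** *Let $K$ be an insulating crack and $M=\Omega\setminus K$. Let $f\ne0$ be a current that is continuous on $\partial\Omega$, and put $u=u_f^K$ and $X=\gamma\nabla u$. Suppose that $\theta:M\to[0,1]$ is measurable, vanishes near each point of $\{f>0\}$, and satisfies $\nabla\cdot(\theta X)=0$ in $M$. Then $\theta=0$ a.e.*

*Proof.* Let $\kappa(t)=\pi/2+\arctan t$, and set
$$Y=\theta\kappa(u)X\in L^2(M),\qquad q=\theta\kappa'(u)\,\gamma\nabla u\cdot\nabla u\in L^1(M).$$
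Then $q\ge0$ and $\nabla\cdot Y=q$ in $M$. We claim that
$$\int_M(q\zeta+Y\cdot\nabla\zeta)\le0\tag{6}$$
for every smooth $\zeta\ge0$ on $\mathbb R^d$ that vanishes near $K_{\rm sing}$.

If $\zeta$ is compactly supported in $M$, equality holds. By a partition of unity, it remains to treat a one-sided neighbourhood $D_r$ of a point of $\partial\Omega$ or $K_{\rm reg}$, with $\zeta$ supported near that point. On a crack face we set $f=0$.

Let $\rho=y_d-\varphi(y')$ and $\eta_\varepsilon=\min\{1,(\rho/\varepsilon-1)_+\}$. Since $-\nabla\rho=|\nabla\rho|\,\nu(y')$, testing with $\zeta\eta_\varepsilon$ gives
$$\int_{D_r}(q\zeta+Y\cdot\nabla\zeta)\eta_\varepsilon
\le\frac{\pi}{\varepsilon}\int\!\!\int_\varepsilon^{2\varepsilon}\big[\zeta\theta\,|\nabla\rho|\,(X\cdot\nu)_+\big](y',\varphi(y')+t)\,dt\,dy'.$$
Where $f>0$, the integrand vanishes for small $t$ because $\theta$ does. Where $f\le0$, it tends to zero for almost every $y'$ by (S3). The maximal function in (S3) allows dominated convergence, so the right side tends to zero. This proves (6).

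Apply (6) to the cutoffs $\zeta_n$ for $K_{\rm sing}$ from (S2). In the limit, $\int q\le0$. Since $\nabla u\ne0$ a.e. by (S4), we conclude that $\theta=0$ a.e. ∎

## 5. No common stream surface near the active boundary

In §§5–6 we assume the hypotheses of Theorem A. We write $M=\Omega\setminus K$, $u_j=u^K_{f_j}$, $X_j=\gamma\nabla u_j$ and $Z=Z(u_1,u_2)$.

Fix $0<\alpha<\min(1,s/2)$. By elliptic regularity, both fields are analytic in $M$. Up to $\Gamma$, the field $X_1$ is smooth and $X_2$ is $C^{0,\alpha}$.

**Lemma 3.** *Let $S\subset M$ be a hypersurface that is $C^\infty$ up to $\Gamma$ and meets $\Gamma$ transversally at a point $p\in\Gamma_*$. Then $X_2$ is not everywhere tangent to $S$.*

*Proof.* Suppose it is.

*Step 1: a relation on the boundary.* Near $p$, the set $c=\overline S\cap\Gamma$ is a smooth manifold of dimension $d-2\ge1$. Let $n$ be a unit normal to $S$. Along $c$, write
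$$\gamma n=T+\beta\,\gamma\nu,$$
with $T$ tangent to $\Gamma$. Transversality gives $T\ne0$. Tangency of $X_2$ becomes
$$Tu_2+\beta f_2=0\quad\text{on }c.\tag{7}$$

Choose a nonzero vector $\tau$ tangent to $c$ at $p$. The quadratic form $\xi\mapsto(\xi\cdot\tau)(\xi\cdot T(p))$ is nonzero, and a quadratic form that vanishes on $\Xi$ is zero. So we can fix $\xi\in\Xi$ with
$$\xi\cdot\tau\ne0,\qquad\xi\cdot T(p)\ne0.$$

Take a smooth domain $D\subset M$ whose boundary agrees with $\Gamma$ near $p$, and extend $T$ and $\beta$ smoothly to $\partial D$. Let $N$ be the Neumann-to-Dirichlet operator of $D$, extended by zero on constants. It is a classical pseudodifferential operator of order $-1$ with positive principal symbol $n_{-1}$ [T, Ch. 7]. Hence $P=TN+\beta$ has order zero and principal symbol
$$p_0(x,\eta)=i\,(\eta\cdot T(x))\,n_{-1}(x,\eta)+\beta(x).$$
In particular, $P$ is bounded on every $C^{m,\alpha}(\partial D)$.

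Let $\chi\in C^\infty(\partial D)$ equal $f_1$ near $p$ and be supported where the tangential part $\xi_\top$ of $\xi$ is nonzero. By local boundary regularity, $u_2-N(\chi W)$ is smooth on $\Gamma$ near $p$. Thus (7) implies:
$$\text{the restriction of }P(\chi W)\text{ to }c\text{ is }C^\infty\text{ near }p.\tag{8}$$

*Step 2: isolating one frequency.* Choose a smooth curve $x(t)$ in $c$ with $x(0)=p$ and $\xi\cdot x(t)=\xi\cdot p+t$. Let $\psi\ge0$ be a nonzero smooth function supported sufficiently close to $0$. For indices $k$ with $\xi_k=\xi$, define
$$I_k(F)=\int F(x(t))\,\psi(t)\,e^{-i\lambda_k\xi\cdot x(t)}\,dt.$$
By (8), $I_k(P(\chi W))=o(\lambda_k^{-s})$.

Let $W_j$ be the $j$th term of $W$. For each integer $m\ge0$,
$$\|P(\chi W_j)\|_{C^m}\le C_m\lambda_j^{m+\alpha-s}.$$
Recall that $\lambda_{k+1}=\lambda_k^2$. Integrating by parts $m>2s$ times gives
$$\sum_{j<k}|I_k(P(\chi W_j))|\le C\lambda_k^{-m}\lambda_{k-1}^m=C\lambda_k^{-m/2}=o(\lambda_k^{-s}).$$
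The bound with $m=0$ gives
$$\sum_{j>k}|I_k(P(\chi W_j))|\le C\lambda_k^{2(\alpha-s)}=o(\lambda_k^{-s}).$$

For the remaining term, use the standard expansion
$$P(\chi e^{\pm i\lambda\xi\cdot x})=e^{\pm i\lambda\xi\cdot x}\big(\chi\,p_0(x,\pm\xi_\top)+O(\lambda^{-1})\big).$$
With the Riemann–Lebesgue lemma, it yields
$$\lambda_k^sI_k(P(\chi W_k))\longrightarrow\frac12\int\psi(t)\,\chi(x(t))\,p_0(x(t),\xi_\top)\,dt.$$
This limit has nonzero imaginary part, because $f_1(p)\ne0$ and $\xi\cdot T(p)\ne0$. This contradicts $I_k(P(\chi W))=o(\lambda_k^{-s})$. ∎

At $p\in\Gamma_*$ we have $X_1\cdot\nu=f_1\ne0$. Flowing inward along $\pm X_1$ therefore identifies a neighbourhood of $p$ in $\overline\Omega\setminus K$ smoothly with $\Delta_p\times[0,\delta_p)$, where $\Delta_p\subset\Gamma_*$ is a disc. Let $V_p\subset M$ correspond to $\Delta_p\times(0,\delta_p)$.

**Lemma 4.** *The set $V_p$ contains no nonempty analytic hypersurface tangent to both $X_1$ and $X_2$.*

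*Proof.* Suppose $S$ is one. Choose a small analytic $(d-2)$-disc $S_0\subset S$ transverse to $X_1$ within $S$. Its projection along flow lines is a smooth embedded disc $c\subset\Delta_p$. The hypersurface $\widetilde S=c\times(0,\delta_p)$ is smooth up to $\Gamma$ and transverse to it.

Let $\Phi_t$ be the flow of $X_1$. Then $\widetilde S$ is parametrized by the analytic map $(y,t)\mapsto\Phi_t(y)$, $y\in S_0$, on a connected parameter domain. The analytic function
$$\det(\partial_y\Phi,\ \partial_t\Phi,\ X_2\circ\Phi)$$
vanishes near $t=0$, where the image lies in $S$. It therefore vanishes identically. So $X_2$ is tangent to $\widetilde S$, contradicting Lemma 3. ∎

## 6. Proof of Theorem A

Steps 1–3 hold for every insulating crack $K$.

**Step 1: $Z$ is a proper analytic subset of $M$.** The set $Z$ is the common zero set of all determinants of $d$ elements of the Lie algebra $\mathfrak g$ generated by $X_1,X_2$. Near a given point, these determinants extend holomorphically to one complex neighbourhood. The common zero set of any family of holomorphic functions is analytic. Hence $Z$ is locally the zero set of a real-analytic function.

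Suppose $Z=M$. On an open subset of some $V_p$, the dimension of $\mathfrak g(x)=\{Y(x):Y\in\mathfrak g\}$ is then constant and less than $d$. Frobenius' theorem gives a local analytic function with nonzero differential that is annihilated by $X_1$ and $X_2$. Its level sets contradict Lemma 4. Thus $Z\ne M$, and since $M$ is connected, $Z$ has empty interior.

Let $\Sigma$ be the set of points of $Z$ near which $Z$ is an analytic hypersurface.

**Step 2: both fields are tangent to $\Sigma$.** We use the classical argument for analytic vector fields [N]. Let $\Phi_t$ be the flow of $X_j$, and let $Y\in\mathfrak g$. The function $t\mapsto(\Phi_t^*Y)(x)$ is analytic. Its derivatives at $0$ are $(\operatorname{ad}_{X_j}^mY)(x)\in\mathfrak g(x)$, so all its values lie in $\mathfrak g(x)$.

Applying this in both time directions shows that $\dim\mathfrak g(x)$ is constant along trajectories. The local flows thus preserve $Z$, so $X_1$ and $X_2$ are tangent to $\Sigma$. By Lemma 4,
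$$\Sigma\cap V=\emptyset,\qquad\text{where } V=\bigcup_{p\in\Gamma_*}V_p.\tag{9}$$

**Step 3: local two-colourings.** This is the hypersurface case of the Borel–Haefliger fundamental class [BH]. We give a direct argument.

Near a point of $Z$, apply Weierstrass preparation to a defining function and remove repeated factors. We obtain $Z=\{g=0\}$, where $g(y',y_d)$ is a real Weierstrass polynomial whose discriminant is not identically zero. The analytic set $\{g=\partial_dg=0\}$ projects with finite fibres into the zero set of the discriminant. It therefore has dimension at most $d-2$. In particular, $Z\setminus\Sigma$ is negligible. It is also closed in $M$.

A *colouring* of an open set $O\subset M$ is a locally constant function $O\setminus Z\to\{\pm1\}$ that takes opposite values on the two local sides of $\Sigma\cap O$. The function $\operatorname{sign}g$ is a local colouring, because $\nabla g\ne0$ on a dense subset of $\Sigma$.

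The product of two colourings of $O$ extends to a locally constant function on $O\setminus(Z\setminus\Sigma)$. If $O$ is connected, this set is connected by (S2), so the two colourings agree up to sign. The germs of colourings therefore form a two-sheeted covering of $M$. Let
$$\mu:H_1(M;\mathbb Z_2)\to\mathbb Z_2$$
be its monodromy.

**Step 4: case (a).** Apply Mayer–Vietoris to $\mathbb R^d=\Omega\cup(\mathbb R^d\setminus K)$. Since $K$ is handle-free, inclusion induces an isomorphism
$$H_1(M;\mathbb Z_2)\cong H_1(\Omega;\mathbb Z_2)\cong H_1(\overline\Omega;\mathbb Z_2).$$
Loops in $\Gamma_*$ can be pushed into $V$. So by (1), loops in $V$ generate $H_1(M;\mathbb Z_2)$. By (9), the constant $1$ is a colouring of $V$, so $\mu$ vanishes on these loops. Hence $\mu=0$, and $M$ has a global colouring $\sigma$.

The set $V_+=\bigcup_{p\in\Gamma_+}V_p$ is connected, because $\Gamma_+$ is. After a change of sign, $\sigma=1$ on $V_+\setminus Z$. Let $\theta$ be the indicator function of $\{\sigma=-1\}$.

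This function is locally constant off $Z$, and $X_1$ is divergence-free and tangent to $\Sigma$. Therefore $\nabla\cdot(\theta X_1)=0$ in $M\setminus(Z\setminus\Sigma)$. By (S2), the same holds in $M$. Lemma 2 now gives $\theta=0$ a.e.

But $\theta=1$ on one side of $\Sigma$ near each of its points. Thus $\Sigma=\emptyset$, and **$Z$ is negligible**. A Lipschitz graph is not negligible, so Lemma 1 with $C=K$ gives $K'\subset K$.

**Step 5: case (c).** Suppose $K'\not\subset K$. Lemma 1 gives a box with $K'\cap B\subset Z$. This graph is not negligible, so it meets $\Sigma$. By invariance of domain it contains an open piece of $\Sigma$, contrary to (c).

**Step 6: case (b).** Write $u_j'=u^{K'}_{f_j}$. Let $G$ be the component of $\Omega\setminus(K\cup K')$ adjacent to $\Gamma_+$. Then $u_j=u_j'$ in $G$.

In a box $B\subset M$ for $K'$, each half contained in $G$ satisfies (5). Hence $\nabla\cdot(1_GX_1)=0$ in $M\setminus K'_{\rm sing}$, and so in $M$ by (S2). Lemma 2 with $\theta=1-1_G$ shows that $G$ has full measure. Thus $u_j=u'_j$ a.e., as in [R1].

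Suppose $K'\not\subset K$. Then the jump of $u_j'$ vanishes on a nonempty open part of $K'_{\rm reg}$. The one-sided traces are analytic, by analytic boundary regularity for the Neumann problem [M, Ch. 6]. So the squared jump is an analytic function on the connected manifold $K'_{\rm reg}$, and it vanishes identically.

By (S2), $u'_j\in H^1(\Omega)$, and hence $u_j'=u^\emptyset_{f_j}$. Case (a), applied to the empty crack and $K'$, gives $K'=\emptyset$. This is a contradiction. ∎

## 7. Proof of Theorem B

We combine Runge-type duality with transversality. Related arguments enforce nonvanishing Jacobians in [AC, Al]. Here Lie brackets take the place of additional measurements.

Fix a crack $K$, and write $M=\Omega\setminus K$ and $u_f=u_f^K$. We say that $u_f$ *extends across* an open set if it agrees a.e. there with a solution on that set.

**Lemma 5.** *Let $B$ be a ball compactly contained in $M$, or a box across which every $u_f$ extends. Let $x\in B$, and let $\ell(v)=(Q(\partial)v)(x)$, where $Q$ is a nonzero real polynomial with $Q(0)=0$. Suppose that the top-degree part of $Q$ is a product of real linear forms. Then $\ell(u_f)\ne0$ for some $f$.*

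*Proof.* Suppose $\ell(u_f)=0$ for all $f$. An elliptic parametrix gives a distribution $w_0$, compactly supported in $B$ and smooth off $x$, with
$$Lw_0=\ell+r,\qquad r\in C_c^\infty(B).$$
Testing with $1$ gives $\int r=0$. So there is $w_1\in H_K$, with mean zero on $\Gamma$, such that $\mathcal E(w_1,v)=\int rv$ for all $v\in H_K$. For every $f$,
$$0=\langle w_0,Lu_f\rangle=\int ru_f=\mathcal E(w_1,u_f)=\langle f,w_1\rangle_{L^2(\Gamma)}.$$
Thus $w_0+w_1$ has zero Cauchy data on $\Gamma$. It is a solution in the connected set $M\setminus\{x\}$, so it vanishes there.

Since $K$ has Lebesgue measure zero, the restriction of $w_0$ to $B\setminus\{x\}$ is in $H^1$. A point has zero capacity, so this restriction extends to $\widetilde w\in H^1(B)$ with $L\widetilde w=r$. Hence
$$\ell=L(w_0-\widetilde w),$$
where $w_0-\widetilde w$ is supported at $x$.

The top-degree part of $Q$ is therefore divisible by $\gamma(x)\eta\cdot\eta$. This quadratic form is irreducible over $\mathbb R$, so it cannot divide a product of real linear forms. ∎

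**Proof of (a).** Let $X_1=\gamma\nabla u_{f_1}$. Its zero set is negligible by (S4). Fix $x\in M$ with $X_1(x)\ne0$, and consider the $d\times(d+1)$ matrix
$$\mathcal A_f(x)=\big(\operatorname{ad}^m_{X_1}(\gamma\nabla u_f)(x)\big)_{m=0}^{d}.$$

The continuous linear map $f\mapsto \mathcal A_f(x)$ is onto. Otherwise there are vectors $b_0,\dots,b_{m_0}$, with $b_{m_0}\ne0$, such that
$$\ell(v)=\sum_{m\le m_0}b_m\cdot\operatorname{ad}^m_{X_1}(\gamma\nabla v)(x)$$
annihilates every $u_f$. This functional annihilates constants, and its top-degree polynomial is $(X_1(x)\cdot\eta)^{m_0}(\gamma(x)b_{m_0}\cdot\eta)$. That contradicts Lemma 5.

By density, for some $n$ the matrices $\mathcal A_{\phi_1}(y),\dots,\mathcal A_{\phi_n}(y)$ span the matrix space at $y=x$. They do so for all $y$ in a neighbourhood $O$ of $x$ on which $X_1\ne0$. Fix the variables $\omega_k$ with $k>n$. Then
$$(y,\omega_1,\dots,\omega_n)\longmapsto\big(y,\mathcal A_{f_2}(y)\big)$$
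is a submersion from $O\times\mathbb R^n$ to $O\times\mathbb R^{d\times(d+1)}$.

Matrices of rank $r<d$ form a manifold of codimension $(d-r)(d+1-r)\ge2$. The condition that the first column be parallel to $X_1(y)$ has codimension $d-1\ge2$. At each point of $Z^*\cap O$, one of these conditions holds.

Their preimages are finitely many submanifolds of $O\times\mathbb R^n$ of codimension at least two. Apply Sard's theorem to their projections to $\mathbb R^n$. For almost every $(\omega_1,\dots,\omega_n)$, the set $Z^*\cap O$ lies in finitely many manifolds of dimension at most $d-2$.

For compact $E\subset O$, the set $Z^*\cap E$ depends upper semicontinuously on $\omega$, so its negligibility is a Borel event. By Fubini's theorem, this event has probability one. A countable cover of $\{X_1\ne0\}$ proves (a).

**Proof of (b).** Fix a box $B$ for $K$. The currents $f$ for which $u_f$ extends across $B$ form a closed linear subspace. We claim that it is proper.

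Suppose every $u_f$ extends. If $K\cap B$ is insulating, then $\gamma n\cdot\nabla u_f=0$ a.e. on it, where $n$ is its normal. If it is conducting, the tangential derivatives of $u_f$ vanish a.e. on it. Using a countable dense set of currents and interior estimates, we find $x\in K\cap B$ and $b\ne0$ such that $b\cdot\nabla u_f(x)=0$ for all $f$. This contradicts Lemma 5 and proves the claim.

A proper closed subspace contains $f_2$ with probability zero. Indeed, a nonzero functional that annihilates it is nonzero on some $\phi_k$, and we can condition on all variables except $\omega_k$.

Choose countably many boxes so that every open set meeting $K$ contains one of them. With probability one, (a) holds and $u_{f_2}$ extends across none of these boxes.

Fix such an outcome, and let $K'$ be any crack with the same two measurements. Lemma 1 and (a) give $K'\subset K$. By (S1), $u_{f_j}^{K'}=u_{f_j}$ in $M$. If $K'\ne K$, one of the chosen boxes misses $K'$, and $u_{f_2}$ extends across it. Hence $K'=K$.

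Finally, suppose that some regular point is insulating for one splitting and conducting for the other. Then $u_{f_1}$ has constant trace and zero conormal derivative on a crack face. By (S1) it is constant, which contradicts $f_1\ne0$. ∎

## 8. Proof of Theorem C

We use only that $Z(u^K_{f_1},u^K_{f_2})$ is negligible, or that $Z^*(u^K_{f_1},u^K_{f_2})$ is negligible when conducting components are allowed.

Suppose (3) holds. Taking $w=u^\emptyset_\phi$ in (4) gives
$$\langle v_j^C,\phi\rangle=\langle\Lambda_\emptyset f_j,\phi\rangle+\langle h_j,\phi\rangle=\langle\Lambda_Kf_j,\phi\rangle.$$
So $v_j^C$ has the measured Cauchy data. If $C$ is accepted, Lemma 1 with $K'=K$ gives $K\subset C$.

Conversely, suppose $K\subset\operatorname{int}C$. Choose $\eta\in C_c^\infty(\operatorname{int}C)$ equal to $1$ near $K$. Write $u=u^K_{f_j}$ and $z=u^\emptyset_\phi$. On each component of $C$, let $\bar z$ be the mean of $z$ over that component.

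Then $(1-\eta)u\in H^1(\Omega)$. Also $z-\eta(z-\bar z)\in H_K$, since this function is locally constant near $K$. The two weak formulations give
$$\langle h_j,\phi\rangle=\mathcal E\big(z,(1-\eta)u\big)-\mathcal E\big(u,z-\eta(z-\bar z)\big).$$
The integrands cancel outside $C$. By Poincaré's inequality on the components of $C$, the right side is bounded by a constant, independent of $\phi$, times $\|\nabla z\|_{L^2(C)}$. This proves (3). By (S1), $v_j^C=u^K_{f_j}$ in $\Omega\setminus C$, so $C$ is accepted.

It remains to exclude any given $x\in\Omega\setminus K$ from the intersection. Join $x$ to the components of a thin collar of $\partial\Omega$ by paths in $\Omega\setminus K$. Take a smooth compact neighbourhood $C_0$ of $K$ that avoids the collar and these paths. Let $U$ be the component of $\Omega\setminus C_0$ containing $x$. Then $C=\Omega\setminus U$ is a test set with $K\subset\operatorname{int}C$ and $x\notin C$. ∎

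## References

[A] G. Alessandrini, *A small collection of open problems*, arXiv:2003.11441.

[AC] G. S. Alberti, Y. Capdeboscq, *Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging*, arXiv:1904.02081.

[AD] G. Alessandrini, E. DiBenedetto, *Determining 2-dimensional cracks in 3-dimensional bodies: uniqueness and stability*, Indiana Univ. Math. J. 46 (1997).

[Al] G. S. Alberti, *Non-zero constraints in elliptic PDE with random boundary values and applications to hybrid inverse problems*, arXiv:2205.00994.

[ASS] G. S. Alberti, S. Sanna, M. Santacesaria, *Inverse problems with a single random experiment*, arXiv:2612.13517.

[AV] G. Alessandrini, A. Diaz Valenzuela, *Unique determination of multiple cracks by two measurements*, SIAM J. Control Optim. 34 (1996).

[BH] A. Borel, A. Haefliger, *La classe d'homologie fondamentale d'un espace analytique*, Bull. Soc. Math. France 89 (1961).

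[BV] K. Bryan, M. Vogelius, *A uniqueness result concerning the identification of a collection of cracks from finitely many electrostatic boundary measurements*, SIAM J. Math. Anal. 23 (1992).

[E] M. Eller, *Identification of cracks in three-dimensional bodies by many boundary measurements*, Inverse Problems 12 (1996).

[EG] L. C. Evans, R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[FV] A. Friedman, M. Vogelius, *Determining cracks by boundary measurements*, Indiana Univ. Math. J. 38 (1989).

[GV] H. Garde, M. S. Vogelius, *Reconstruction of cracks in Calderón's inverse conductivity problem using energy comparisons*, arXiv:2305.06870.

[H] B. Harrach, *Identifying piecewise polynomial conductivities with a single boundary measurement*, arXiv:2612.09272.

[HHHN] R. Hardt, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, N. Nadirashvili, *Critical sets of solutions to elliptic equations*, J. Differential Geom. 51 (1999).

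[JK] D. Jerison, C. Kenig, *The Neumann problem on Lipschitz domains*, Bull. Amer. Math. Soc. 4 (1981).

[KS] H. Kim, J. K. Seo, *Unique determination of a collection of a finite number of cracks from two boundary measurements*, SIAM J. Math. Anal. 27 (1996).

[M] C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966.

[MT] M. Mitrea, M. Taylor, *Boundary layer methods for Lipschitz domains in Riemannian manifolds*, J. Funct. Anal. 163 (1999).

[N] T. Nagano, *Linear differential systems with singularities and an application to transitive Lie algebras*, J. Math. Soc. Japan 18 (1966).

[R1] L. Rondi, *Unique continuation from Cauchy data in unknown non-smooth domains*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 5 (2006).

[R2] L. Rondi, *Reconstruction in the inverse crack problem by variational methods*, European J. Appl. Math. 19 (2008).

[T] M. E. Taylor, *Partial Differential Equations II*, Springer, 1996.
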